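\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{asptn}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tch}{T_c^{\Omega_1}}
\newcommand{\tcf}{T_c^{\Omega_0}}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arcoth}{arcoth}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Si}{Si}
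\DeclareMathOperator{\Cin}{Cin}

\begin{document}
\title{Sharp Criterion and Asymptotics for the\\ BCS Critical Temperature on Half-Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the linear BCS equation on a half-space in dimensions $d=1,2,3$, with Dirichlet or Neumann boundary conditions and an interaction that may change sign. At weak coupling the effect of the boundary is decided by one explicit integral of the interaction. If it is positive, the critical temperature exceeds the bulk value, and we find the leading term of the shift. If it is negative, the two temperatures are equal. For $d=3$ we prove positivity at every chemical potential for all nonnegative interactions in the Dirichlet case, as expected by Roos and Seiringer, and for all radially non-increasing ones in the Neumann case. We also exhibit nonnegative interactions for which a Neumann boundary does not raise the critical temperature.
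\end{abstract}

\tableofcontents

\section{Introduction and Results}

We determine when a flat boundary raises the critical temperature of a weakly coupled superconductor, and by how much. The effect was predicted by Samoilenka and Babaev \cite{SB20} and first proved by Hainzl, Roos and Seiringer \cite{HRS} for a contact interaction on the half-line. Roos and Seiringer extended the proof to general interactions in $d\le3$ \cite{RS} and to corners \cite{RS2}. In three dimensions their theorem requires an integral condition, which they verified for small chemical potential. Their conditions are sufficient ones, and the relative shift was only shown to tend to zero, for nonnegative interactions \cite{RS,Roos}.

The setting is that of \cite{RS}. Let $\Omega_0=\R^d$ and $\Omega_1=(0,\infty)\times\R^{d-1}$. For temperature $T>0$, chemical potential $\mu>0$ and coupling $\lambda>0$, consider
\begin{equation}
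H_T^\Omega=K_T^\Omega-\lambda V(x-y),\qquad
K_T^\Omega=\frac{-\Delta_x-\Delta_y-2\mu}{\tanh\left(\frac{-\Delta_x-\mu}{2T}\right)+\tanh\left(\frac{-\Delta_y-\mu}{2T}\right)},
\end{equation}
on the symmetric functions in $L^2(\Omega\times\Omega)$. On $\Omega_1$ the Laplacian has Dirichlet or Neumann boundary conditions. We label these by $\nu=1$ and $\nu=-1$, respectively. Negative spectrum of $H_T^\Omega$ signals an instability of the normal state \cite{FHL,HS}, and the critical temperature is
\begin{equation}
T_c^{\Omega}(\lambda)=\inf\{T>0 \mid \inf\sigma(H_T^\Omega)\ge0\}.
\end{equation}
Let $\widehat V$ be the unitary Fourier transform of $V$. Let $\mathcal V_\mu$ be the operator on $L^2(\Sph)$ with kernel $(2\pi)^{-d/2}\widehat V(\sqrt\mu(p-q))$.

\begin{asptn}\label{as}
Let $d\in\{1,2,3\}$ and $\mu>0$. The real function $V$ satisfies:
\begin{enumerate}[(i)]
\item $V\in L^1(\R^d)\cap L^{p_d}(\R^d)$, with $p_1=1$ and $p_d>d/2$ for $d=2,3$;
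\item $V$ is radial and $|\cdot|V\in L^1(\R^d)$;
\item $e_\mu=\sup\sigma(\mathcal V_\mu)$ is a positive simple eigenvalue with an even eigenfunction.
\end{enumerate}
\end{asptn}

This is \cite[Assumption 1.1]{RS} without the requirement $\widehat V(0)>0$. The eigenfunction in (iii) is constant, by symmetry. Condition (iii) holds for all $\mu$ if $\widehat V>0$.

We write $r=(r_1,\tilde r)$ with $\tilde r\in\R^{d-1}$ and put $j(r)=(2\pi)^{-d/2}\int_{\Sph}e^{i\omega\cdot r}\dd\omega$. For $d=3$ let $m(x)$ be the mean over the sphere $|r|=x$ of
\begin{equation}\label{mtilde}
\widetilde m(r)=\int_\R\Big(j(z_1,\tilde r)^2-\big(j(z_1,\tilde r)-\nu j(r)\big)^2\chi_{|z_1|<|r_1|}\Big)\dd z_1-\nu\pi j(r)^2 .
\end{equation}
This bounded function was introduced in \cite{RS}. We write $m^D$ or $m^N$ to specify the boundary condition; explicit formulas are in Lemma~\ref{lem:m}. Define
\begin{equation}
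\gamma_d=\int_{\R^d}V(r)\dd r\quad(d=1,2),\qquad
\gamma_3=\int_{\R^3}V(r)\,m(\sqrt\mu|r|)\dd r .
\end{equation}
In this notation, \cite[Theorem 1.3]{RS} states that $\tch>\tcf$ at weak coupling if $\gamma_d>0$ and $\widehat V(0)>0$. Our main result adds the converse and the size of the shift.

\begin{thm}\label{thm1}
Let $V$ satisfy Assumption~\ref{as}, with either boundary condition. Put $\tau=\tcf(\lambda)/\mu$ and $(\gamma_d)_+=\max\{\gamma_d,0\}$.
\begin{enumerate}[(i)]
\item As $\lambda\to0$,
\begin{equation}\label{main}
\frac{\tch(\lambda)-\tcf(\lambda)}{\tcf(\lambda)}=\left(\frac{(\gamma_d)_+^2}{e_\mu^2}+o(1)\right)\times
\begin{cases}
\dfrac{7\zeta(3)}{4\pi^2}\,|\ln\tau|^{-2},& d=1,\\[2ex]
\dfrac{1}{126\pi^2\zeta(3)}\,\tau^2|\ln\tau|^{4},& d=2,\\[2ex]
\dfrac{3}{448\,\zeta(3)}\,\tau^2|\ln\tau|^{2},& d=3.
\end{cases}
\end{equation}
In particular, if $\gamma_d>0$ then $\tch(\lambda)>\tcf(\lambda)$ for all small $\lambda$.
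\item If $\gamma_d<0$, then $\tch(\lambda)=\tcf(\lambda)$ for all small $\lambda$.
\end{enumerate}
\end{thm}

Here $|\ln\tau|=\mu^{1-d/2}/(\lambda e_\mu)+O(1)$ \cite{HS,HLR}. The shift is thus of order $\lambda^2$ for $d=1$ and exponentially small for $d=2,3$. Our second result gives the sign of $\gamma_3$ for all $\mu$.

\begin{thm}\label{thm2}
Let $d=3$ and $\mu>0$.
\begin{enumerate}[(i)]
\item $m^D(x)>0$ for all $x>0$. Hence $\gamma_3>0$ for Dirichlet boundary conditions and every integrable $V\ge0$, $V\not\equiv0$.
\item $\int_0^Rm^N(x)x^2\dd x>0$ for all $R>0$. Hence $\gamma_3>0$ for Neumann boundary conditions and every integrable, radially non-increasing $V\ge0$, $V\not\equiv0$.
\item There is a function $0\le V\in C_c^\infty(\R^3)$ satisfying Assumption~\ref{as} for which $\gamma_3<0$ with Neumann boundary conditions.
\end{enumerate}
\end{thm}

Part (i) was conjectured in \cite[Remark 1.5]{RS} on numerical grounds. Gaussian and Yukawa interactions, for instance, show boundary superconductivity at weak coupling for every $\mu>0$ and both boundary conditions. By (iii) and Theorem~\ref{thm1}(ii), the integral condition in \cite[Theorem 1.3]{RS} cannot be dropped, even if $V\ge0$.

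\begin{rem}
By \eqref{main} the relative shift vanishes as $\lambda\to0$ whatever the sign of $V$. This removes the hypothesis $V\ge0$ from \cite[Theorem 1.7]{RS}. The proof also shows that every solution $T$ of $\inf\sigma(H_T^{\Omega_1})=0$ obeys \eqref{main}.
\end{rem}

\begin{rem}
Case (ii) of Theorem~\ref{thm1} occurs in every dimension. For $d=1,2$ take $\widehat V(p)=(p^2-\eps)e^{-p^2}$ with small $\eps>0$. For $d=3$ and Dirichlet conditions take $\widehat V(p)=(1+2p^2)e^{-p^2}$ and $\mu$ small. Here $\int V|r|^2<0$, and $m^D(x)=\frac29x^2+o(x^2)$ by \eqref{m1}.
\end{rem}

\begin{rem}
For contact interactions, Samoilenka and Babaev \cite{SB21} formally eliminated the fast Friedel oscillations and obtained a Ginzburg--Landau surface term. Lemma~\ref{lem:eff} is a rigorous counterpart of that step. For $d=1$, \eqref{main} reads $\frac{7\zeta(3)}{4\pi^2\mu}(\lambda\int V)^2$, in agreement with their coefficient at leading order. For $d=3$ their leading terms cancel, and Patton and Sheehy \cite{PS} find no surface state numerically for a contact interaction. Both observations are consistent with $m^D(0)=0$.
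\end{rem}

\begin{rem}
In the borderline case $\gamma_d=0$ we obtain only the upper bound in \eqref{main}, and do not decide whether the shift is zero. All statements concern the linear criterion. For upper bounds in the nonlinear theory see \cite{Roos}.
\end{rem}

Section~\ref{sec:pre} sets up the Birman--Schwinger operators, following \cite{HRS,RS}, and Section~\ref{sec:gs} describes the bulk ground state. In Section~\ref{sec:thm1} we prove Theorem~\ref{thm1} by a Feshbach reduction to a one-dimensional operator with a weak point interaction, in the spirit of \cite{Simon}. The reduction tests invertibility rather than positivity, so the sign of $V$ plays no role. Theorem~\ref{thm2} is proved in Section~\ref{sec:3d}, which can be read independently. Section~\ref{sec:aux} supplies the operator estimates stated in Section~\ref{sec:pre}.

\section{Preliminaries}\label{sec:pre}

Replacing $V$ by $\mu^{-1}V(\mu^{-1/2}\,\cdot)$ and $T$ by $T/\mu$ leaves $\gamma_d/e_\mu$ unchanged, so from now on $\mu=1$. We may assume $p_d\le2$. Unless stated otherwise, $T$ is small, $o(1)$ refers to $T\to0$, and constants $C$ do not depend on $T$. Put
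\begin{equation}
L=\ln\frac1T,\qquad
\Lambda=\begin{cases}(TL)^{-1},&d=1,\\ L^2,&d=2,\\ L,&d=3,\end{cases}\qquad \Theta=T\Lambda .
\end{equation}
Then $\Lambda\ge L$, $TL\Lambda\le C$ and $\Theta\to0$. Let $v=|V|^{1/2}$ and $J=\operatorname{sgn}V$, with $J=1$ where $V=0$. By Assumption~\ref{as}(i), $v(1-\Delta)^{-1/2}$ is bounded. For $d=1$, variables with a tilde and integrals over them are omitted.

Let $p,q$ be the momenta dual to $r=x-y$ and $z=x+y$. Write $\xi=p^2+q^2-1$ and $c=2p\cdot q$. The inverse of $K_T^{\Omega_0}$ is multiplication by
\begin{equation}\label{Bk}
B(p,q)=\frac{\tanh\frac{\xi+c}{2T}+\tanh\frac{\xi-c}{2T}}{2\xi}=\frac1T\,k\Big(\frac\xi T,\frac cT\Big),\qquad
k(x,y)=\frac{\sinh x}{x(\cosh x+\cosh y)} .
\end{equation}
We have $k(x,y)\le k(x,0)=\tanh(x/2)/x$, and
\begin{equation}\label{kb}
k(x,y)\le2e^{-|y|/2}\ \text{ if }|y|\ge2|x|,\qquad |x|k(x,y)=1+O(e^{-|x|/2})\ \text{ if }|x|\ge2|y| .
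\end{equation}

\begin{lemma}\label{lem:B}
For all $T>0$, $B(p,q)\le C/(T+|\xi|+|c|)$. Let $T\le1$, $|q|\le1$, and let $\partial^\alpha$ be a derivative in $(p,q)$ of order at most two. Then $|\partial^\alpha B|\le CT^{-|\alpha|}B$, and $|\partial^\alpha B|\le Cp^{-2}$ if $|p|\ge3$.
\end{lemma}
\begin{proof}
The first bound follows from the bounds on $k$. The first and second derivatives of $\ln k$ are bounded, which settles $|p|\le3$. For $|p|\ge3$ we have $\xi\pm c\ge p^2/3$. Then both hyperbolic tangents in \eqref{Bk} are bounded below and have derivatives bounded uniformly in $T$.
\end{proof}

In particular, for fixed $M$ and $|q|\le MT$,
\begin{equation}\label{Blip}
|B(p,q)-B(p,0)|\le C_M\frac{|q|}{T}B(p,0).
\end{equation}

Let $a_T^\Omega$ be the supremum of the spectrum of $(K_T^\Omega)^{-1/2}V(K_T^\Omega)^{-1/2}$. Then $H_T^\Omega\ge0$ if and only if $\lambda a_T^\Omega\le1$. By Lemma~\ref{lem:B}, $a_T^\Omega$ is bounded for $T$ away from zero. We use two facts from \cite[Lemmas 2.3 and 2.4]{RS}, valid for all $T,\lambda>0$:
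\begin{equation}\label{RSfacts}
\inf\sigma(H_T^{\Omega_1})\le\inf\sigma(H_T^{\Omega_0}),\qquad
\inf\sigma(H_T^0)\le\inf\sigma(H_T^{\Omega_0})\le\inf\sigma_{\rm s}(H_T^0).
\end{equation}
Here $H_T^0=B(\cdot,0)^{-1}-\lambda V$ on $L^2(\R^d)$, and $\sigma_{\rm s}$ is the spectrum on even functions. The first inequality gives $a_T^{\Omega_1}\ge a_T^{\Omega_0}$.

On $L^2(\R^d)$ define
\[
A(q)=vB(\cdot,q)v=\int_{\R^d}B(p,q)\proj{w_p}\dd p,\qquad \cO=\int_{\Sph}\proj{w_\omega}\dd\omega,
\]
where $w_p(r)=(2\pi)^{-d/2}v(r)e^{ip\cdot r}$. Thus $\cO=v\cF^*\cF v$, where $\cF$ restricts the Fourier transform to $\Sph$, and $\mathcal V_1=\cF V\cF^*$. Let $\ell(q)=\max\{0,-\ln(T+|q|)\}$.

\begin{lemma}\label{lem:A}
\begin{enumerate}[(i)]
\item $\|A(q)-\ell(q)\cO\|\le C$ for all $q\in\R^d$.
\item There is a continuous function $g$ with $g(y)>0$ for $y\neq0$ and $g(y)=7\zeta(3)\pi^{-2}y^2+O(y^4)$ at zero such that, for fixed $M$ and uniformly in $|q|\le MT$,
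\[
\Big\|A(0)-A(q)-\int_{\Sph}g(\omega\cdot q/T)\proj{w_\omega}\dd\omega\Big\|\le o(1)\frac{q^2}{T^2}.
\]
\item $T\partial_TA(0)\to-\cO$ in norm.
\end{enumerate}
\end{lemma}

Part (i) goes back to \cite{FHNS,HLR} for $q=0$. For $q\ne0$ related estimates appear in \cite{RS,Roos}.

We turn to the half-space. Extend functions oddly ($\nu=1$) or evenly ($\nu=-1$) in $x_1$ and $y_1$, and fix the conserved momentum $\tilde q$. This leads to the space
\[
\mathcal H=\{\phi\in L^2(\R^d\times\R)\mid \phi(r,z_1)=\phi(-r,z_1)=\phi((-r_1,\tilde r),-z_1)\}
\]
with the constraint $S\phi=-\nu\phi$, where $S$ exchanges $r_1$ and $z_1$. A hat on an element of $\mathcal H$ denotes the Fourier transform in $z_1$. Let $P=\chi_{|r_1|<|z_1|}$ and $Q=1-P$. The operator $B$ commutes with $S$, and under the constraint the interaction has the quadratic form $2\langle\phi,VP\phi\rangle$. Hence
\begin{equation}\label{fibre}
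a_T^{\Omega_1}=\operatorname*{ess\,sup}_{\tilde q}\ \sup\sigma(Y^*JY),\qquad Y=2^{-1/2}PvB^{1/2}(1-\nu S).
\end{equation}
Since $Y^*JY$ is strongly continuous in $\tilde q$, the top of its spectrum is lower semicontinuous. The essential supremum is therefore a supremum.

We have $YY^*=P(A-\nu G)P$, where $A=vBv$ acts as $A(q)$ in each fibre $q_1$, and $G=vBSv$. The nonzero spectra of $Y^*JY$ and $JYY^*$ agree. So $E>0$ belongs to $\sigma(Y^*JY)$ exactly when
\begin{equation}\label{N}
N=EJ-A+W,\qquad W=A-PAP+\nu PGP,
\end{equation}
fails to be invertible on $\mathcal H$. We shall often use the following consequence of $|r|V\in L^1$:
\begin{equation}\label{Qb}
|\widehat\phi(r,q_1)|\le v(r)a(q_1)\quad\Longrightarrow\quad\|Q\phi\|\le C\|a\|_1 .
\end{equation}

\begin{lemma}\label{lem:W}
The operators $QA$ and $G$ are bounded uniformly in $T$ and $\tilde q$. Consequently $W=QA+PAQ+\nu PGP$ satisfies $\|W\|\le C_W$ for some constant $C_W$.
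\end{lemma}

The bound on $G$ is \cite[Lemma 6.1]{RS}. We include a shorter proof in Section~\ref{sec:aux}.

\section{Ground State at Zero Total Momentum}\label{sec:gs}

The first two Lemmas refine \cite[Section 3]{RS}. Note that $\widehat{Vj}=e_1$ on $\Sph$ and $\int Vj^2=e_1|\Sph|$, because $j=\cF^*1$.

\begin{lemma}\label{lem:E}
The top of the spectrum of $JA(0)$ is a simple eigenvalue $E_T=e_1L+O(1)$. It satisfies $a_T^{\Omega_0}=E_T$ and $T\partial_TE_T\to-e_1$. There is a real radial eigenvector $\Psi$ with $\Psi\to Jvj$ in $L^2$, so that $n:=\langle\Psi,J\Psi\rangle\to e_1|\Sph|$. For all $E>E_T$,
\begin{equation}\label{res0}
(EJ-A(0))^{-1}=\frac{\proj\Psi}{n(E-E_T)}+R^\perp,\qquad\|R^\perp\|\le \frac CL .
\end{equation}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:A}(i), $JA(0)/L=J\cO+O(1/L)$. The nonzero eigenvalues of $J\cO$ are those of $\mathcal V_1$, with the same algebraic multiplicities, and $Jvj$ is the eigenvector for $e_1$. The nonzero spectrum of $JA(0)$ is that of the self-adjoint operator $B(\cdot,0)^{1/2}VB(\cdot,0)^{1/2}$, so it is real.

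Perturbation theory for an isolated simple eigenvalue gives $E_T=e_1L+O(1)$. It also gives convergence of the Riesz projection and a uniform bound on the reduced resolvent of $JA(0)/L$ on $[E_T/L,\infty)$. Let $\Psi$ be the image of $Jvj$ under this projection, which then equals $|\Psi\rangle\langle J\Psi|/n$. This proves \eqref{res0}. Since $\Psi$ is even, \eqref{RSfacts} gives $a_T^{\Omega_0}=E_T$. Finally, $T\partial_TE_T=\langle\Psi,T\partial_TA(0)\Psi\rangle/n\to-e_1$ by Lemma~\ref{lem:A}(iii).
\end{proof}

Put $\Phi=E_T^{-1}B(\cdot,0)v\Psi$, so that $\Psi=Jv\Phi$. Let $h=\widehat{V\Phi}$. This is a real radial function, and $h\to\widehat{Vj}$ uniformly. Define
\[
\Xi(p_1)=\int_{\R^{d-1}}B(p,0)\big(|h(p)|+T|\nabla h(p)|\big)\dd\tilde p .
\]

\begin{lemma}\label{lem:Phi}
We have $\Phi\to j$ pointwise and $|\Phi(r)|\le C/(1+T|r|)$. For $d=3$ also $|\Phi(r)|\le C/(1+|r|)$. Moreover $|h|+T|\nabla h|\le C$ and
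\begin{equation}\label{Xi}
\|\Xi\|_1\le CL,\qquad\sup_{|p_1|\le1/2}\Xi(p_1)\le CL,\qquad\|\Xi\|_2^2\le CL\Lambda .
\end{equation}
\end{lemma}

Let $\Phi^S(r,z_1)=\Phi(z_1,\tilde r)$ and $\tau_0=\int_{\R^{d-1}}h(0,\tilde p)^2B((0,\tilde p),0)\dd\tilde p$. The strength of the boundary will be measured by
\begin{equation}\label{IT}
I_T=\int_{\R^{d+1}}V(r)\Big((\Phi^S)^2-Q(\Phi-\nu\Phi^S)^2\Big)\dd r\dd z_1-\frac{2\pi\nu\tau_0}{E_T}.
\end{equation}
Up to a negative factor, this is the energy of the trial state in \cite[Lemma 4.3]{RS}. Its limit for $d=3$ was found there; we need the leading term in all dimensions.

\begin{lemma}\label{lem:I}
$E_TI_T=(t_d+o(1))\Lambda$, where
\[
t_1=\frac{14\zeta(3)}{\pi^2}e_1\gamma_1,\qquad t_2=\frac{2}{3\pi}e_1\gamma_2,\qquad t_3=e_1\gamma_3 .
\]
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:Phi}}
Take a smooth radial cutoff $\chi$ equal to one for $|p|\le3$ and to zero for $|p|\ge4$. Let $\kappa_<$ and $\kappa_>$ be the convolution kernels of the multipliers $\chi B(\cdot,0)$ and $(1-\chi)B(\cdot,0)$. Then
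\[
\Phi=\Phi_<+\mathcal L\Phi,\qquad\Phi_<=E_T^{-1}\kappa_<*(V\Phi),\qquad\mathcal L\phi=E_T^{-1}\kappa_>*(V\phi).
\]
Let $\varrho$ be one of the submultiplicative weights $1$, $1+T|r|$ or, for $d=3$, $1+|r|$. Lemma~\ref{lem:B} and the Hausdorff--Young inequality give $\|\varrho\kappa_>\|_{p_d'}\le C$, where $p_d'$ is the conjugate exponent. So $\mathcal L$ has norm $O(1/L)$ with respect to $\|\varrho\,\cdot\|_\infty$, and also on $H^1(\R^d)$. As $\Phi\in H^1$, we get $\Phi=\sum_{i\ge0}\mathcal L^i\Phi_<$.

Next, $\|\varrho\kappa_<\|_\infty\le CL$. For the first two weights this follows from $\|\chi B\|_1+T\|\nabla(\chi B)\|_1\le CL$. For the third, integrate over the angles. Thus $\|\varrho\Phi\|_\infty\le C\|\varrho V\Phi\|_1$. For $\varrho=1$ the right side is at most $C\|v\|_2\|\Psi\|_2$, so $\Phi$ is bounded. Since $|r|V\in L^1$, the right side is then bounded for the other weights too.

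We also have $\|\Phi-\Phi_<\|_\infty=O(1/L)$. The measure $L^{-1}\chi B(p,0)\dd p$ converges to the surface measure of $\Sph$. Hence $\Phi\to e_1^{-1}\cF^*\cF Vj=j$ pointwise.

Since $(1+T|r|)|V\Phi|\le C|V|$, the radial function $h_*=|h|+T|\nabla h|$ is bounded in $L^\infty\cap L^{p_d'}$. The contribution of $|p|\ge3$ to $\Xi$ is therefore bounded in $L^1$, by H\"older's inequality. It is also $O((1+|p_1|)^{-2/3})$. For $d\le2$ this is clear. For $d=3$ apply H\"older's inequality in $\tilde p$, noting that $\int h_*^{p_d'}\dd\tilde p=2\pi\int_{|p_1|}^\infty h_*(s)^{p_d'}s\dd s\le C$.

The contribution of $|p|<3$ is at most $C\int_{|p|<3}B(p,0)\dd\tilde p$, whose $L^1$ norm is $O(L)$. For $d=3$ it is bounded by $CL\chi_{|p_1|<3}$. For $d=1$ we use the classical integral $\int_0^\infty t^{-2}\tanh^2t\dd t=14\zeta(3)/\pi^2$, which gives
\begin{equation}\label{B2}
T\int_\R B(p,0)^2\dd p\to\frac{14\zeta(3)}{\pi^2}.
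\end{equation}
For $d=2$ put $Z(p_1)=\int_\R B(p,0)\dd p_2$ and $\eta=1-p_1^2$. By scaling, $Z=\eta^{-1/2}(2\ln(\eta/T)+O(1))$ for $\eta\ge T$, while $Z\le C(T+|\eta|)^{-1/2}$ for $\eta<T$. Hence
\begin{equation}\label{Z2}
\int_\R Z(p_1)^2\dd p_1=\int_T^1\frac{4\ln^2(\eta/T)}{\eta}\dd\eta+O(L^2)=\frac43L^3+O(L^2).
\end{equation}
These estimates imply \eqref{Xi}. \qed

\subsection{Proof of Lemma~\ref{lem:I}}
By Lemma~\ref{lem:Phi}, the last two terms in \eqref{IT} are $O(1)$. They are negligible for $d=1,2$.

{\bf Dimension one:} We have $E_T^2\int V(\Phi^S)^2=\gamma_1\int B(p,0)^2h(p)^2\dd p$. The integral in \eqref{B2} concentrates at $p=\pm1$, where $h\to e_1$. This gives $t_1$.

{\bf Dimension two:} By Plancherel's theorem in $z_1$,
\[
E_T^2\int V(\Phi^S)^2=\frac1{2\pi}\int_{\R^3}V(r)\Big|\int_\R B(p,0)h(p)e^{ip_2r_2}\dd p_2\Big|^2\dd p_1\dd r .
\]
The inner integral is bounded by $CZ(p_1)$. Fix $\eps>0$. The set $|1-p_1^2|>\eps$ contributes $O_\eps(L^2)$, both here and in \eqref{Z2}. For the remaining $p_1$, the part $p_2^2>2\eps$ of the inner integral is $O_\eps(1)$. On what is left, $|h(p)e^{ip_2r_2}-e_1|\le C\sqrt\eps(1+|r|)+o(1)$. Let $T\to0$ and then $\eps\to0$. By \eqref{Z2} the expression equals $\frac2{3\pi}e_1^2\gamma_2L^3+o(L^3)$, which gives $t_2$.

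{\bf Dimension three:} Since $|\Phi^S|\le C/(1+|z_1|)$, dominated convergence allows us to replace $\Phi$ by $j$ in the integral in \eqref{IT}. Polar coordinates give $\tau_0=2\pi e_1^2L+o(L)$. So $2\pi\tau_0/E_T\to4\pi^2e_1=\pi\int Vj^2$, and $I_T\to\gamma_3$ by \eqref{mtilde}. \qed

\section{Proof of Theorem~\ref{thm1}}\label{sec:thm1}

The Theorem follows from a statement at fixed temperature.

\begin{prop}\label{prop}
As $T\to0$,
\[
a_T^{\Omega_1}-E_T=e_1(c_*+o(1))\Theta^2,\qquad c_*=\frac{d\pi^2(t_d)_+^2}{28\zeta(3)|\Sph|^2e_1^4}.
\]
If $\gamma_d<0$, then $a_T^{\Omega_1}=E_T$ for all small $T$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Choose $T_0$ such that on $(0,T_0]$ the function $E_T$ is strictly decreasing and $a_T^{\Omega_1}-E_T\le e_1/2$. If $\gamma_d<0$, require also $a_T^{\Omega_1}=E_T$ there. For small $\lambda$ we have $\lambda a_T^{\Omega_j}<1$ for all $T\ge T_0$ and $j=0,1$. Hence $\tau=\tcf(\lambda)$ is the unique solution of $\lambda E_\tau=1$ in $(0,T_0)$, and part (ii) follows.

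For $T<\tau$ we have $a_T^{\Omega_1}\ge E_T>1/\lambda$. For $2\tau\le T\le T_0$ we have $a_T^{\Omega_1}\le E_{2\tau}+e_1/2<1/\lambda$, because $E_\tau-E_{2\tau}\to e_1\ln2$. Uniformly for $\tau\le T\le2\tau$,
\[
a_T^{\Omega_1}-\frac1\lambda=-e_1(1+o(1))\ln\frac T\tau+e_1(c_*+o(1))\Theta(T)^2 .
\]
This is negative unless $\ln(T/\tau)=O(\Theta(\tau)^2)$, and in that range $\Theta(T)/\Theta(\tau)\to1$. Therefore $\ln(\tch/\tau)=(c_*+o(1))\Theta(\tau)^2$. Inserting the values of $t_d$ gives \eqref{main}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop}}
We decide for which $E=E_T+\delta$ with $\delta>0$ the operator $N$ in \eqref{N} is invertible. For $E>e_1\ell$, the identity
\[
(E-\ell J\cO)^{-1}=E^{-1}\big(1+\ell Jv\cF^*(E-\ell\mathcal V_1)^{-1}\cF v\big)
\]
shows that this resolvent has norm at most $C/(E-e_1\ell)$. By Lemma~\ref{lem:A}(i) there are thus constants $C_1,C_2$ with
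\begin{equation}\label{resq}
\|(EJ-A(q))^{-1}\|\le\frac{C_1}{E-e_1\ell(q)}\qquad\text{if }E-e_1\ell(q)\ge C_2 .
\end{equation}
Since $\|W\|\le C_W$, a Neumann series inverts $N$ if $\delta$ exceeds some constant $\delta_0$. From now on $0<\delta\le\delta_0$.

For $|q|>MT$ we have $E-e_1\ell(q)\ge e_1\ln M-C$. We fix $M$ so large that \eqref{resq} applies to these $q$ and gives a bound below $1/(4C_W)$. Constants may now depend on $M$. If $|\tilde q|\ge MT$, then $N$ is again invertible. So let $|\tilde q|<MT$, and put $\cI=\{q_1\mid |q|\le MT\}$.

Define operators $D$ and $R$ on $\mathcal H$ fibrewise in $q_1$ by
\[
\big(D(q),R(q)\big)=\begin{cases}\big(A(0)-A(q),\ R^\perp\big),&q_1\in\cI,\\ \big(0,\ (EJ-A(q))^{-1}\big),&q_1\notin\cI,\end{cases}
\]
and let $W'=W+D$. Both $R$ and $W'$ are self-adjoint and uniformly bounded. Moreover $\|RW'\|\le\frac14+O(1/L)\le\frac12$. Lemma~\ref{lem:A}(i) also gives
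\begin{equation}\label{Rhigh}
\|R(q)-J/E_T\|\le CL^{-2}\ln L\qquad\text{for }|q_1|\ge L^{-2}.
\end{equation}

For even $f\in L^2(\cI)$ let $\check f$ be the inverse Fourier transform of $f$, and put $(\Gamma f)(r,z_1)=\Psi(r)\check f(z_1)$. By \eqref{res0}, $N-W'$ has the inverse $R+(n\delta)^{-1}\Gamma\Gamma^*$. Therefore
\[
(N-W')^{-1}N=(1+RW')\big(1+(n\delta)^{-1}(1+RW')^{-1}\Gamma\Gamma^*W'\big).
\]
Recall that $1+XX'$ is invertible if and only if $1+X'X$ is. Hence $N$ is invertible if and only if the self-adjoint operator
\begin{equation}\label{F}
F=n\delta+\Gamma^*W'(1+RW')^{-1}\Gamma
\end{equation}
is invertible on the even functions in $L^2(\cI)$. To describe $F$, put
\[
f_0=\check f(0),\qquad\cK=\int_\cI\frac{q^2}{T^2}|f|^2\dd q_1,\qquad\cN^2=\cK+\Lambda|f_0|^2,\qquad\beta(q)=e_1^2\int_{\Sph}g(\omega\cdot q/T)\dd\omega .
\]

\begin{lemma}\label{lem:eff}
Uniformly in $f$, $0<\delta\le\delta_0$ and $|\tilde q|<MT$,
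\[
\langle f,Ff\rangle=n\delta\|f\|^2+\int_\cI\beta|f|^2\dd q_1-t_d\Lambda|f_0|^2+o(1)\cN^2 .
\]
\end{lemma}

The proof is given below. For $|q|\le MT$, the function $\beta$ is comparable to $q^2/T^2$, and
\begin{equation}\label{beta}
\beta(q)=b\,\frac{q^2}{T^2}+O\Big(\frac{q^4}{T^4}\Big),\qquad b=\frac{7\zeta(3)e_1^2|\Sph|}{d\pi^2}.
\end{equation}
Fix $0<\eps<1/2$. For small $T$ the Lemma gives $F_-\le F\le F_+$, where
\[
\langle f,F_\pm f\rangle=\int_\cI\big(n\delta+(1\pm\eps)\beta\big)|f|^2\dd q_1-(t_d\mp\eps)\Lambda|f_0|^2 .
\]
If $\gamma_d<0$, take $\eps<|t_d|$. Then $F\ge n\delta$ for all $\delta$ and $\tilde q$, so \eqref{fibre} gives $a_T^{\Omega_1}\le E_T$. The reverse inequality always holds.

Let $\gamma_d\ge0$. The operator $F_\pm$ is a rank one perturbation of a positive multiplication operator. It is strictly positive if
\[
\frac{(t_d\mp\eps)\Lambda}{2\pi}\int_\cI\frac{\dd q_1}{n\delta+(1\pm\eps)\beta(q)}
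\]
is less than one, and it has a negative eigenvalue if this number exceeds one. By \eqref{beta}, replacing $\beta$ by $bq^2/T^2$ changes the integrand by $O(1)$. So the integral is at most $\pi T((1\pm\eps)nb\delta)^{-1/2}+O(T)$, with equality for $\tilde q=0$. Since $T\Lambda=\Theta\to0$, we conclude that $F$ is strictly positive for all $\tilde q$ if
\[
\delta\ge\delta_+:=\frac{1+\eps}{1-\eps}\,\frac{(t_d+\eps)^2\Theta^2}{4nb}.
\]
Thus $a_T^{\Omega_1}\le E_T+\delta_+$. If $t_d>\eps$ and $\tilde q=0$, then $F$ has negative spectrum at
\[
\delta=\delta_-:=\frac{1-\eps}{1+\eps}\,\frac{(t_d-\eps)^2\Theta^2}{4nb}.
\]
As $F$ is norm continuous in $\delta$, the bottom of its spectrum vanishes for some $\delta\in(\delta_-,\delta_+)$. Then $N$ is not invertible, and $a_T^{\Omega_1}\ge E_T+\delta_-$. Since $\eps$ is arbitrary and $t_d^2/(4nb)\to e_1c_*$, the Proposition follows. \qed

\subsection{Proof of Lemma~\ref{lem:eff}}
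Let $\psi=\Gamma f$. For vectors, $O(\cdot)$ and $o(\cdot)$ refer to the norm. With the bounded operator $\mathcal T=W'(1+RW')^{-1}$ we have $\mathcal T=W'-W'RW'+W'R\mathcal TRW'$. Hence
\begin{equation}\label{expand}
\langle f,Ff\rangle=n\delta\|f\|^2+\langle\psi,W'\psi\rangle-\langle W'\psi,RW'\psi\rangle+O(\|RW'\psi\|^2).
\end{equation}
The Schwarz inequality gives
\begin{equation}\label{CS}
\int_\cI\frac{|q|}{T}|f|\dd q_1\le C(T\cK)^{1/2},\qquad|\check f(z_1)-f_0|^2\le|z_1|T^2\cK .
\end{equation}

{\bf The operators $D$ and $Q$:} Lemma~\ref{lem:A}(ii) implies
\begin{equation}\label{Dpsi}
\langle\psi,D\psi\rangle=\int_\cI\beta|f|^2\dd q_1+o(\cK),\qquad\|D\psi\|\le C\cK^{1/2},\qquad\|QD\psi\|=o(\cK^{1/2}).
\end{equation}
For the last bound, apply \eqref{Qb} and \eqref{CS} to the main term in that Lemma. By Lemma~\ref{lem:Phi}, $\int|r|^2\Psi^2\le C/T$. So \eqref{CS} gives
\begin{equation}\label{Qpsi}
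Q\psi=f_0JvQ\Phi+O\big((T\cK)^{1/2}\big),\qquad\text{and hence}\quad\|Q\psi\|=o(\cN).
\end{equation}
Since $A\psi=E_TJ\psi-D\psi$, it follows that
\begin{equation}\label{QApsi}
QA\psi=f_0E_TvQ\Phi+o(\cK^{1/2}).
\end{equation}

{\bf The operator $G$:} By definition,
\begin{equation}\label{Ghat}
\widehat{G\psi}(r,p_1)=(2\pi)^{-d/2}v(r)\int f(q_1)e^{iq_1r_1+i\tilde p\cdot\tilde r}B(p,q)h(p)\dd q_1\dd\tilde p .
\end{equation}
Replacing $B(p,q)$ by $B(p,0)$ yields $E_Tv\check f(r_1)\Phi^S$. By \eqref{Blip} and \eqref{CS}, the error $y_1$ satisfies $|\widehat y_1(r,p_1)|\le Cv(r)\Xi(p_1)(T\cK)^{1/2}$. Now \eqref{Xi} and \eqref{Qb} give
\[
\|y_1\|\le C\cK^{1/2},\qquad\|Qy_1\|\le CL(T\cK)^{1/2},\qquad\|\chi_{|p_1|\le L^{-2}}\widehat y_1\|\le C(T\cK)^{1/2}.
\]
With \eqref{Rhigh} this implies $\|Ry_1\|=o(\cK^{1/2})$. Next, replacing $\check f(r_1)$ by $f_0$ causes an error of squared norm at most $CT^2\cK\|\Xi\|_2^2\int|r||V|\le CT\cK$. Thus
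\begin{equation}\label{Gpsi}
G\psi=f_0E_TvΦ^S+y_1+o(\cK^{1/2}),\qquad\|Qy_1\|=o(\cK^{1/2}).
\end{equation}

{\bf Terms of higher order:} Write $W=QA+PAQ+\nu PG-\nu PGQ$. By Lemma~\ref{lem:W} and \eqref{Qpsi}, the second and fourth terms map $\psi$ to $o(\cN)$. Also $\|RD\psi\|\le C\cK^{1/2}/L$. Together with \eqref{QApsi} and \eqref{Gpsi}, this gives
\begin{equation}\label{Wpsi}
W'\psi=f_0u+y,\qquad u=E_Tv(Q\Phi+\nu P\Phi^S),\qquad\|y\|\le C\cN,\quad\|Ry\|=o(\cN).
\end{equation}
We claim that
\begin{equation}\label{ub}
\|u\|^2\le CL\Lambda,\qquad\|\chi_{|q_1|\le L^{-2}}\widehat u\|^2=o(\Lambda).
\end{equation}
Indeed, $u=\nu E_Tv\Phi^S+E_TvU$ with $U=Q(\Phi-\nu\Phi^S)$. The Fourier transform of the first summand is bounded by $Cv\Xi$, so this summand satisfies both bounds by \eqref{Xi}. The second summand has squared norm $O(L^2)$. This proves the first bound, and for $d=1$ also the second.

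For $d=2$ we use $|\widehat U|\le C|r|$ and $\int|\widehat U|^2\dd q_1\le C|r|$. The low momentum part of the second summand then has squared norm at most $CL^2\int|V|\min\{|r|,L^{-2}|r|^2\}=o(L^2)$. For $d=3$, Lemma~\ref{lem:Phi} gives $|\widehat U|\le C\ln(2+|r|)$, so this squared norm is $O(1)$. This proves \eqref{ub}.

From \eqref{Rhigh} and \eqref{ub} we obtain $\|Ru\|^2=o(\Lambda)$ and $\langle u,Ru\rangle=\langle u,Ju\rangle/E_T+o(\Lambda)$. By \eqref{Wpsi}, therefore, $\|RW'\psi\|=o(\cN)$ and
\begin{equation}\label{second}
\langle W'\psi,RW'\psi\rangle=|f_0|^2E_T\int V\big(Q\Phi^2+P(\Phi^S)^2\big)+o(\cN^2).
\end{equation}

{\bf The term of first order:} By Lemma~\ref{lem:W},
\[
\langle\psi,W\psi\rangle=2\operatorname{Re}\langle Q\psi,(A-\nu G)\psi\rangle+\nu\langle\psi,G\psi\rangle+O(\|Q\psi\|^2).
\]
By \eqref{Qpsi}, \eqref{QApsi} and \eqref{Gpsi}, the first summand equals $2|f_0|^2E_T\int VQ\Phi(\Phi-\nu\Phi^S)+o(\cN^2)$. For the second, \eqref{Ghat} gives
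\[
\langle\psi,G\psi\rangle=\int_{\cI^2}\overline{f(p_1)}f(q_1)\vartheta(p_1,q_1)\dd p_1\dd q_1,\qquad
\vartheta(p_1,q_1)=\int h(q_1,\tilde p)B(p,q)h(p)\dd\tilde p .
\]
Lemmas~\ref{lem:B} and \ref{lem:Phi} and \eqref{Blip} show that on $\cI^2$
\[
|\partial_{p_1}\vartheta|+|\partial_{q_1}\vartheta|\le\frac{CL}T,\qquad|\partial_{p_1}\partial_{q_1}\vartheta|\le\frac{CL}{T^2},\qquad|\vartheta(0,0)-\tau_0|\le\frac{CL|\tilde q|}T .
\]
Decompose $\vartheta$ into $\vartheta(0,0)$, the differences $\vartheta(p_1,0)-\vartheta(0,0)$ and $\vartheta(0,q_1)-\vartheta(0,0)$, and a remainder bounded by $CL|p_1q_1|/T^2$. Using \eqref{CS}, which also bounds $|f_0||\tilde q|/T$, we find
\[
\langle\psi,G\psi\rangle=2\pi\tau_0|f_0|^2+O\big(L|f_0|(T\cK)^{1/2}+LT\cK\big)=2\pi\tau_0|f_0|^2+o(\cN^2).
\]

Insert these results, \eqref{Dpsi} and \eqref{second} into \eqref{expand}. The coefficient of $|f_0|^2$ is
\[
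2E_T\int VQ\Phi(\Phi-\nu\Phi^S)+2\pi\nu\tau_0-E_T\int V\big(Q\Phi^2+P(\Phi^S)^2\big)=-E_TI_T .
\]
Lemma~\ref{lem:I} completes the proof. \qed

\section{Boundary Superconductivity in 3d}\label{sec:3d}

Throughout this section $y=2x$ and $s(x)=\sin x/x$, so that $j(r)=\sqrt{2/\pi}\,s(|r|)$. Let $\Si y=\int_0^y\frac{\sin t}t\dd t$ and $\Cin y=\int_0^y\frac{1-\cos t}t\dd t$, and let $\gamma_E$ be Euler's constant. Put
\[
\varphi_i(y)=\int_0^\infty\frac{t^ie^{-yt}}{1+t^2}\dd t\quad(i=0,1),\qquad H(y)=\gamma_E+\ln y+\varphi_1(y).
\]
We use the standard identities \cite[Section 5.2]{AS}
\begin{equation}\label{aux}
\frac\pi2-\Si y=\varphi_0\cos y+\varphi_1\sin y,\qquad\Cin y=\gamma_E+\ln y-\varphi_0\sin y+\varphi_1\cos y .
\end{equation}
Moreover $H(y)=\int_0^y\varphi_0$, $y^{-1}-2y^{-3}\le\varphi_0\le y^{-1}$ and $0\le\varphi_1\le y^{-2}$. The next Lemma recasts \cite[Lemma 5.1]{RS} in two forms, one suited to small and one to large $x$.

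\begin{lemma}\label{lem:m}
For $x>0$,
\begin{align}
m(x)&=\frac{\Si 2x}{x}-2\nu s(x)^2-\frac{4x}\pi\int_0^1\big(s(xk)-\nu s(x)\big)^2k\artanh k\dd k,\label{m1}\\
\frac{\pi x}2m(x)&=\frac{\pi^2}8-\frac12+a\cos y+\rho\sin y-\frac{2\nu}y\big(H\sin y-\varphi_0(1-\cos y)\big).\label{m2}
\end{align}
The functions $a(y)$ and $\rho(y)$ do not depend on $\nu$. For $y\ge\pi$ they satisfy
\begin{equation}\label{arho}
0\le a\le\frac12,\qquad-\frac{1.3}y\le y\rho-\frac{\gamma_E+\ln2y}2\le\frac1{8y^2}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm2}]
By scaling, let $\mu=1$. Note that $\pi^2/8-1/2>0.73$.

{\bf Part (i):} Since $x^{-1}\Si2x=s(x)^2+\int_0^1s(xk)^2\dd k$, formula \eqref{m1} becomes
\[
m^D(x)=\int_0^1\big(s(xk)-s(x)\big)\Big[s(xk)+s(x)-\frac{4x}\pi\big(s(xk)-s(x)\big)k\artanh k\Big]\dd k .
\]
Let $x\le\pi/2$. Then $0<s(xk)-s(x)\le x^2(1-k^2)/6$, because $|s'(t)|\le t/3$. Also $\artanh k\le1/(1-k^2)$. So the square bracket is at least $4/\pi-\pi^2/12>0$.

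Now let $y\ge\pi$, and put $\varkappa=2H/y-\rho$. By \eqref{m2},
\[
\frac{\pi x}2m^D(x)>0.73+a\cos y-\varkappa\sin y .
\]
The upper bound on $\rho$ in \eqref{arho} gives $\varkappa>0$. For $y\ge2\pi$ the lower bound gives
\[
\varkappa\le\frac1y\Big(\frac32(\gamma_E+\ln y)-\frac{\ln2}2+\frac{1.3}y+\frac2{y^2}\Big)\le\frac{1.5\ln y+0.78}y .
\]
The right side is decreasing. It is below $0.57$ at $y=2\pi$ and below $0.5$ at $y=5\pi/2$. There are three cases.
\begin{itemize}
\item If $\sin y\le0$, then $a\cos y-\varkappa\sin y\ge-0.5$.
\item If $\sin y>0$ and $\cos y\ge0$, then $y>2\pi$ and $a\cos y-\varkappa\sin y\ge-0.57$.
\item If $\sin y>0$ and $\cos y<0$, then $y>5\pi/2$ and $a\cos y-\varkappa\sin y\ge-2^{-1/2}>-0.71$.
\end{itemize}
In each case $m^D(x)>0$.

{\bf Part (ii):} Let $\mathcal M=\frac\pi2\int_0^Rm^Nx^2\dd x=\frac18\int_{|r|<R}\widetilde m$. For $|\tilde r|<R$ put $l=(R^2-\tilde r^2)^{1/2}$ and $\phi(z_1)=s(|(z_1,\tilde r)|)$. Integrating \eqref{mtilde} over $|r_1|<l$ gives $\mathcal M=\mathcal M_1+\mathcal M_2$, with
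\[
\mathcal M_1=\frac1{4\pi}\int_{|\tilde r|<R}2l\int_{|z_1|>l}\phi^2\dd z_1\dd\tilde r,\qquad
\mathcal M_2=\frac1{4\pi}\int_{|\tilde r|<R}\bigg[\pi\int_{-l}^l\phi^2-\Big(\int_{-l}^l\phi\Big)^2\bigg]\dd\tilde r .
\]
Here $\mathcal M_2$ is the contribution of the terms proportional to $\nu$. If $R\le\pi/2$, then $\mathcal M_2\ge0$ by the Schwarz inequality, so $\mathcal M>0$.

Now let $y=2R\ge\pi$. Consider a sphere of radius $x>R$ in the variables $(z_1,\tilde r)$. Its two caps over the disc $|\tilde r|<R$ have area element at least $\mathrm d\tilde r$, so the integral of $l$ over them is at least $4\pi R^3/3$. With \eqref{aux} and $\varphi_0\le1/y$ we get
\[
\mathcal M_1\ge\frac23R^3\int_R^\infty s(x)^2\dd x=\frac{y^3}{12}\Big(\frac{1-\cos y}y+\frac\pi2-\Si y\Big)\ge\frac{y^3}{12}(\varphi_0+\varphi_1\sin y).
\]
By \eqref{m2} and $H'=\varphi_0$,
\[
\mathcal M_2=\frac12\int_0^y\big(H(t)\sin t-\varphi_0(t)(1-\cos t)\big)\dd t=-\frac{1+\cos y}2H(y)+\int_0^y\varphi_0(t)\cos t\dd t .
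\]
The last integral equals $\frac12+\int_0^\infty e^{-yt}(\sin y-t\cos y)(1+t^2)^{-2}\dd t$. Writing $(\cdot)_\pm$ for positive and negative parts, we arrive at
\begin{equation}\label{Mlow}
\mathcal M\ge\frac{y^2}{12}+\frac13-\frac{1+\cos y}2H(y)-\Big(\frac y{12}+\frac1y\Big)(\sin y)_--\frac{(\cos y)_+}{y^2}.
\end{equation}
Let $y=\pi+\theta$ with $0\le\theta\le\pi$. Then $H\le2.45$ and $1+\cos y=1-\cos\theta\le0.73\,\theta$. The last two terms in \eqref{Mlow} subtract at most $(0.683^2+\pi^{-4})^{1/2}<0.7$. Hence $\mathcal M\ge0.45-0.38\,\theta+\theta^2/12$, and this quadratic has negative discriminant. For $y\ge2\pi$, \eqref{Mlow} gives
\[
\mathcal M\ge\frac{y^2-y}{12}+\frac13-\gamma_E-\ln y-\frac1y-\frac2{y^2},
\]
which is increasing and exceeds $0.4$ at $y=2\pi$. So $\mathcal M>0$ for all $R$. The claim about $\gamma_3$ follows, since a non-increasing $V\ge0$ is a superposition of characteristic functions of balls.

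{\bf Part (iii):} At $y=4$ we have $\cos y<0$, $\sin y<-3/4$, $H>1.96$ and, by \eqref{arho}, $\rho>1/4$. So \eqref{m2} gives
\[
\pi m^N(2)<0.74-\tfrac34\big(\tfrac14+0.98\big)<0 .
\]
Let $0\le V\in C_c^\infty$ be radial, nonzero and supported in a thin shell around $|r|=2$. Then $\gamma_3<0$.

It remains to check Assumption~\ref{as}(iii). On spherical harmonics of degree $i$, the operator $\mathcal V_1$ acts as $(2\pi^2)^{-1}\int V(r)\mathsf j_i(|r|)^2\dd r$, where $\mathsf j_i$ is the spherical Bessel function. We have $\mathsf j_0(2)^2>0.2$ and $\mathsf j_1(2)^2<0.19$. The sum rule $\sum_i(2i+1)\mathsf j_i^2=1$ gives $\mathsf j_i^2<0.16$ for all $i\ge2$ wherever $\mathsf j_0^2>0.2$. For a thin enough shell, $i=0$ therefore gives the strictly largest eigenvalue.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:m}}
Let $w(k)=\frac k2\ln\big|\frac{1+k}{1-k}\big|$. On the sphere $|r|=x$, the ratio $t=|r_1|/x$ is uniformly distributed in $[0,1]$. Substitute $|(z_1,\tilde r)|=xk$, so that $|z_1|<|r_1|$ means $k<1$. Then $|z_1|=x(k^2+t^2-1)^{1/2}$, and $\int k(k^2+t^2-1)^{-1/2}\dd t=w(k)$, where $t$ runs over the admissible part of $[0,1]$. This gives
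\begin{equation}\label{m0}
m(x)=\frac{4x}\pi\bigg[\int_0^\infty s(xk)^2w(k)\dd k-\int_0^1\big(s(xk)-\nu s(x)\big)^2w(k)\dd k\bigg]-2\nu s(x)^2 .
\end{equation}
The function $k^{-1}(1-e^{iyk})\ln\frac{k+1}{k-1}$ is analytic and $O(|k|^{-2})$ in the upper half-plane, so its integral along $\R+i0$ vanishes. The real part of this identity is $\int_0^\infty(1-\cos yk)k^{-2}w(k)\dd k=\frac\pi2\Si y$. This proves \eqref{m1}.

Now expand the square in \eqref{m0}. We use $\int_0^1w=\frac12$, $\int_1^\infty k^{-1}\arcoth k\dd k=\pi^2/8$ and
\[
\int_0^1\sin(xk)\artanh k\dd k=\frac1{x}\int_0^1\frac{\cos xk-\cos x}{1-k^2}\dd k=\frac{\sin x\Si y-\cos x\Cin y}y .
\]
The result is
\[
\frac{\pi x}2m(x)=\frac{\pi^2}8-\sin^2x-\int_1^\infty\cos(yk)\frac{\arcoth k}k\dd k-\frac{4\nu\sin x}y\Big(\sin x\Big(\frac\pi2-\Si y\Big)+\cos x\Cin y\Big).
\]
By \eqref{aux}, the last bracket equals $H\cos x-\varphi_0\sin x$. In the remaining integral write $\cos yk=\operatorname{Re}e^{iyk}$ and rotate the contour to $k=1+it$. This yields \eqref{m2} with
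\[
\rho+i\Big(a-\frac12\Big)=\int_0^\infty e^{-yt}\frac{\arcoth(1+it)}{1+it}\dd t=\int_0^\infty e^{-yt}\frac{(\ell_1-t\ell_2)-i(\ell_2+t\ell_1)}{1+t^2}\dd t,
\]
where $\ell_1=\frac14\ln(1+4/t^2)$ and $\ell_2=\frac12\arctan(2/t)$. We have $0\le t\ell_1\le\frac12$ and $0\le\ell_2\le\frac\pi4$, and $\frac12+\frac\pi4<1.3$. Hence $0\le\frac12-a\le1.3/y$, and
\[
\frac12\ln\frac2t-1.3\,t\le\frac{\ell_1-t\ell_2}{1+t^2}\le\ell_1\le\frac12\ln\frac2t+\frac{t^2}{16}.
\]
Since $y\int_0^\infty e^{-yt}\ln(2/t)\dd t=\gamma_E+\ln2y$, the bounds \eqref{arho} follow. \qed

\section{Proofs of Auxiliary Lemmas}\label{sec:aux}

\subsection{Proof of Lemma~\ref{lem:A}}
The norm $\|w_p\|$ is constant, and $\|w_p-w_{p'}\|\le C|p-p'|^{1/2}$ because $|r|V\in L^1$.

{\bf Part (i):} For $|p|\ge3$ we have $B\le C/(1+p^2)$, so this region contributes a bounded operator. Let $|p|<3$.

Suppose first that $|q|\ge1/4$. It suffices to bound $\int_{|p|<3}B\dd p$. Choose coordinates with $q$ along the first axis, so that $|c|\ge|p_1|/2$, and fix $\tilde p$. Where $|c|\ge2|\xi|$, \eqref{kb} gives $B\le2T^{-1}e^{-|p_1|/4T}$, whose integral over $p_1$ is bounded. Where $|p_1|\ge1/8$, the function $B$ itself is bounded. In the remaining region $|p_1|\le4|\xi|$ and $p_1^2\le|\xi|/2$. There $\xi$ is comparable to $\xi_0=\xi-p_1^2$, which does not depend on $p_1$. So $B\le C/|\xi_0|$ on a set of $p_1$ of measure at most $C|\xi_0|$.

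Now let $|q|<1/4$ and write $p=s\omega$ with $\omega\in\Sph$. For $s<1/2$, $B$ is bounded. For $1/2<s<3$ use $\xi$ as a variable, with $s^{d-1}\dd s=\frac12s^{d-2}\dd\xi$. Put $x_\omega=T+|\omega\cdot q|$. Then $B\le C/(x_\omega+|\xi|)$. By \eqref{kb}, $|\xi|B=1+O(e^{-|\xi|/2T})$ for $|\xi|\ge12x_\omega$. Hence
\[
\frac12\int B\dd\xi=\ln\frac1{x_\omega}+O(1),\qquad0\le\ln\frac1{x_\omega}-\ell(q)\le\ln\frac{|q|}{|\omega\cdot q|}.
\]
The last function has a bounded integral over $\Sph$. Finally,
\[
\big\|s^{d-2}\proj{w_{s\omega}}-\proj{w_\omega}\big\|\le C|s-1|^{1/2}\le C(|\xi|^{1/2}+|q|).
\]
The integral of this bound against $B\dd\xi\dd\omega$ is $O(1+|q|\ell(q))=O(1)$.

{\bf Part (ii):} Since $B$ is even in $q$, Lemma~\ref{lem:B} shows that the region $|p|\ge3$ contributes $O(q^2)$. For $|p|<3$,
\[
B(p,0)-B(p,q)=\frac1T\Big[k\Big(\frac{\xi-q^2}T,0\Big)-k\Big(\frac\xi T,0\Big)\Big]+\frac1T\Big[k\Big(\frac\xi T,0\Big)-k\Big(\frac\xi T,\frac cT\Big)\Big].
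\]
The first summand is $O(q^2(T+|\xi|)^{-2})$ and contributes $O(q^2/T)=o(q^2/T^2)$. For the second, note that
\[
k(x,0)-k(x,y)=k(x,0)\frac{\cosh y-1}{\cosh x+\cosh y}.
\]
For bounded $y$ this is $O(y^2e^{-|x|})$, and its $y$-derivative is $O(|y|e^{-|x|})$. The region $|s-1|>T^{1/2}$ therefore contributes $o(q^2/T^2)$. In the rest, substitute $x=\xi/T$. We may replace $s$ by $1$ in $s^{d-2}$, in $w_{s\omega}$ and in $c=2s\omega\cdot q$, and extend the $x$-integral to $\R$, at a cost of $o(q^2/T^2)$. This proves the claim with
\[
g(y)=\frac12\int_\R\big(k(x,0)-k(x,2y)\big)\dd x .
\]
The coefficient of $y^2$ in $g$ is
\[
\int_\R\frac{k(x,0)}{1+\cosh x}\dd x=\int_0^\infty\frac{\tanh t\,\sech^2t}t\dd t=\frac12\int_0^\infty\frac{\tanh^2t}{t^2}\dd t=\frac{7\zeta(3)}{\pi^2}.
\]

{\bf Part (iii):} We have $-T\partial_TB(p,0)=(2T)^{-1}\sech^2((p^2-1)/2T)$. As a finite measure in $p$, this converges weakly to the surface measure of $\Sph$. The claim follows since $p\mapsto w_p$ is bounded and continuous. \qed

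\subsection{Proof of Lemma~\ref{lem:W}}
For $\phi\in\mathcal H$ we have $|\ell(q)(\cO\widehat\phi)(r,q_1)|\le Cv(r)\ell(q)\|\widehat\phi(\cdot,q_1)\|_2$. The function $\ell$ is bounded in $L^2(\mathrm dq_1)$, uniformly in $T$ and $\tilde q$. So $Q\ell\cO$ is uniformly bounded by \eqref{Qb}, and $QA$ is too by Lemma~\ref{lem:A}(i).

To bound $G$, split $B$ at $|\tilde p|=3$. Both parts commute with $S$. The part with $|\tilde p|>3$ is at most $C/(1+p^2)$, so it gives a bounded operator by the Schwarz inequality. The contribution of the other part to $\langle\phi,G\phi'\rangle$ is at most
\[
C\int_{|\tilde p|\le3}\int_{\R^2}\|\widehat\phi(\cdot,p_1)\|_2\,B(p,q)\,\|\widehat{\phi'}(\cdot,q_1)\|_2\dd p_1\dd q_1\dd\tilde p .
\]
Put $\mu_\pm=1-(\tilde p\pm\tilde q)^2$. By Lemma~\ref{lem:B},
\[
B(p,q)\le\frac{C}{|(p_1+q_1)^2-\mu_+|+|(p_1-q_1)^2-\mu_-|}.
\]
For real $t$ and $\eta$ we have $|t^2-\eta|\ge|\eta|^{1/2}\big||t|-\max\{\eta,0\}^{1/2}\big|$. Hence there are four points $(p_i^*,q_i^*)\in\R^2$, depending only on $\mu_\pm$, such that
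\[
B(p,q)\le C\big(|\mu_+|^{-1/2}+|\mu_-|^{-1/2}\big)\sum_{i=1}^4\frac1{|p_1-p_i^*|+|q_1-q_i^*|}.
\]
By Hilbert's inequality, each summand is the kernel of an operator on $L^2(\R)$ of norm at most $2\pi$. The integrals $\int_{|\tilde p|\le3}|\mu_\pm|^{-1/2}\dd\tilde p$ are bounded uniformly in $\tilde q$. This proves the Lemma. \qed

\end{document}
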